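\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Galloping of viscous shock waves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
As a model for galloping detonations, Texier and Zumbrun proved that a
viscous Lax shock undergoes a Hopf bifurcation when a pair of eigenvalues
crosses the imaginary axis. The obstacle is that the essential spectrum
reaches the origin. We give a short proof of their theorem, with the same
$C^2$ flux and the same uniqueness statement. For a periodic solution the
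origin affects only the time average, and the averaged conservation law
integrates to a first-order ODE with hyperbolic limits. High temporal
frequencies are handled by integrability of the heat kernel. This leaves
finitely many linear ODEs and the ordinary implicit function theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Detonation fronts are often seen to pulsate, or ``gallop'', instead of
traveling steadily. Texier and Zumbrun \cite{TZ2} established a rigorous
counterpart for systems of viscous conservation laws: when a conjugate pair
of eigenvalues of a shock crosses the imaginary axis, a unique branch of
time-periodic solutions appears. We give a short proof of this theorem. The
same proof covers their extension to planar shocks in a cylinder.

The classical Hopf theorem does not apply, because the linearization about
a shock has essential spectrum at the origin. Earlier proofs meet this
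difficulty with pointwise bounds on the Green function of the shock
\cite{TZ2,TZ3}, or with infinite-dimensional spatial dynamics \cite{SS}. We
need neither. Besides textbook facts about the heat equation and simple
eigenvalues, we use the implicit function theorem and the Fredholm theorem
for linear ODEs on the line.

\subsection{Formulation of the problem and main result}

Consider a family of systems and standing shocks
\begin{equation}\label{pde}
u_t=u_{xx}-F(\eps,u)_x,\quad u\in\R^n;\qquad
\bar u^\eps(x)\to u^\eps_\pm\quad\text{as }x\to\pm\infty .
\end{equation}
The profiles solve $u'=F(\eps,u)-F(\eps,u_-^\eps)$, and
$F(\eps,u_+^\eps)=F(\eps,u_-^\eps)$. Set
\[
A^\eps(x)=F_u(\eps,\bar u^\eps(x)),\qquad A^\eps_\pm=A^\eps(\pm\infty),
\qquad L(\eps)q=q''-(A^\eps q)' .
\]
Write $S(\cdot)$ and $U(\cdot)$ for the stable and unstable subspaces of a
matrix. The setting of \cite{TZ2} is a smooth family of Lax shocks:
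\begin{itemize}
\item[(H0)] $F\in C^2$, and $\eps\mapsto\bar u^\eps$ is $C^1$ in the
supremum norm.
\item[(H1)] The eigenvalues of $A^\eps_\pm$ are real, simple and nonzero,
and $\dim U(A_-^\eps)+\dim S(A^\eps_+)=n+1$.
\end{itemize}
The spectral hypothesis, with spectra taken in $L^2$, is:
\begin{itemize}
\item[(P)] (i) The essential spectrum of $L(\eps)$ lies in
$\{\Re\lambda<0\}\cup\{0\}$.

(ii) The Evans function $D_\eps$ has a simple zero at $\lambda=0$.

(iii) $L(\eps)$ has a pair of algebraically simple eigenvalues
$\lambda_\pm(\eps)=\gamma(\eps)\pm i\tau(\eps)$ with $\gamma(0)=0$,
$\gamma'(0)>0$, $\tau(0)>0$. All other nonzero eigenvalues have negative
real part.
\end{itemize}

A \emph{solution} is a bounded continuous function satisfying the equation
in the sense of distributions; by parabolic regularity it is classical.
Throughout,
\[
\|q\|=\sup_x\,(1+|x|)\,|q(x)| .
\]

\begin{theo}[{\cite[Theorem 1.3]{TZ2}}]\label{main}
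Assume {\rm(H0), (H1)} and {\rm(P)}.

{\rm(a)} For small $a\ge0$ there are $C^1$ functions $\eps(a)$ and
$T^*(a)$, with $\eps(0)=0$ and $T^*(0)=2\pi/\tau(0)$, and a $C^1$ family of
$T^*(a)$-periodic solutions $u^a$ of \eqref{pde} with $\eps=\eps(a)$, such
that
\begin{equation}\label{size}
C^{-1}a\le\|u^a(\cdot,t)-\bar u^{\eps(a)}\|\le Ca\qquad\text{for all }t .
\end{equation}

{\rm(b)} Given $0<T_0<T_1<\infty$, there is $\delta>0$ with the following
property. Let $u(x,t)=\mathbf u(x-\sigma t,t)$ solve \eqref{pde}, where
$\sigma\in\R$ and $\mathbf u$ has time period $T\in[T_0,T_1]$. Suppose that
$|\eps|<\delta$ and $\|u(\cdot,0)-\bar u^\eps\|<\delta$. Then $\sigma=0$
and, up to translation in $x$ and $t$, either $u=\bar u^\eps$, or
$(\eps,u)=(\eps(a),u^a)$ for some $a>0$.
\end{theo}

\begin{rem}
In \cite{TZ2}, drift is excluded under the proviso $u_+^\eps\ne u_-^\eps$.
This always holds, since (H1) forces $A^\eps_+\ne A^\eps_-$. The family is
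$C^1$ in two senses: $u^a(x,t)$ is $C^1$ in $(a,x,t)$, and, once the period
is scaled to $2\pi$, the map $a\mapsto u^a-\bar u^{\eps(a)}$ is $C^1$ in the
norm $\sup_t\|\cdot\|$.
\end{rem}

\subsection{Flow in an infinite cylinder}

Let $\T=\R/2\pi\mathbb Z$. The shocks $\bar u^\eps(x_1)$ also solve
\begin{equation}\label{multi}
u_t=\Delta u-\sum_{l=1}^dF^l(\eps,u)_{x_l},\qquad
x=(x_1,\tilde x)\in\R\times\T^{d-1},
\end{equation}
where $F^1=F$ and all $F^l$ are $C^2$. The hypotheses of the next result are
among those of \cite[Section 6]{TZ2}.

\begin{theo}[{\cite[Theorem 1.4]{TZ2}}]\label{cyl}
Assume {\rm(H0), (H1), (P)(ii)}, and that
$\sum_l\xi_lF^l_u(\eps,u^\eps_\pm)$ has real spectrum for $\xi\in\R^d$.
Suppose that the linearization of \eqref{multi} about $\bar u^\eps$
satisfies {\rm(P)(i)} and {\rm(P)(iii)}, and that its kernel at $\eps=0$
consists of functions independent of $\tilde x$. Then the conclusions of
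Theorem \ref{main} hold for \eqref{multi}, with weight $1+|x_1|$ and drift
in the direction $x_1$.
\end{theo}

\subsection{Idea of the proof}

Write $u=\bar u^\eps(x)+v(x,\omega t)$ with $v$ of period $2\pi$. The
equation becomes $\omega v_t=(v_x-f)_x$, where
$f=F(\eps,\bar u^\eps+v)-F(\eps,\bar u^\eps)$. The $k$th Fourier mode in
time involves $ik\omega-L(\eps)$, so only $k=0$ meets the essential
spectrum. For $k=0$ the equation says that the time average of $v_x-f$ is
constant, hence zero. Using this in place of the averaged equation replaces
$L(\eps)=\partial_x(\partial_x-A^\eps)$ by $\partial_x-A^\eps$, which is
invertible once the position of the shock is fixed.

To the other modes we apply the inverse of a damped heat operator. The
result is the identity plus convolution terms with integrable kernels, and
such terms are small at high frequencies. Each of the finitely many
remaining modes is an ODE with hyperbolic limits. So the linearization is
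Fredholm of index zero, and the usual proof of the Hopf theorem applies. No
derivative falls on the nonlinearity, which is why $F\in C^2$ suffices.

\subsection{Discussion and open problems}

When exponential weights open a spectral gap, as for scalar models, one can
reduce to a center manifold \cite{TZ1}. For systems, \cite{TZ2} constructs a
truncated return map and inverts its linearization by a conditionally
convergent Neumann series. Convergence comes from cancellation in pointwise
expansions of the Green function, and uniqueness requires bounds on their
$\eps$-derivatives. The sequel \cite{TZ3} treats physical viscosity. It
shortens the cancellation argument by summing inside the inverse Laplace
transform, but keeps the pointwise resolvent analysis and the reduction
scheme of \cite{TZ2}. Sandstede and Scheel \cite{SS} instead regard the
equation as an evolution in $x$ on a space of time-periodic functions. Both
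\cite{SS} and \cite{TZ3} obtain exponential localization, which we recover
in Remark \ref{exp}.

Several ideas used here come from related problems. Galdi \cite{Ga} treats
the time average and the oscillating part in different spaces, in his work
on flow past an obstacle; see also \cite{MSU} for Fourier series in time in
the presence of essential spectrum. Galdi's abstract theorem takes the
Fredholm property as a hypothesis and assumes an analytic nonlinearity.
Monteiro \cite{Mo}, studying steady transverse bifurcation of shocks,
integrates the zero transverse mode, adds a phase condition, and separates
large from small wave numbers. Goh and Scheel \cite{GS} give a direct
Fredholm proof of Hopf bifurcation for Cahn--Hilliard fronts, using
exponential weights and mass conservation. Division by the amplitude is
classical; see \cite{CR}. The Rankine--Hugoniot argument that excludes drift
is that of \cite{TZ2}. What we add is the formulation \eqref{defL} in
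supremum norms, in which both smoothness and the Fredholm property follow
from one bound on the ordinary heat kernel and finitely many ODEs.

We do not address stability of the periodic waves, for which see
\cite{SS,BSZ}, or the double eigenvalues caused by reflection symmetry in a
channel \cite{PYZ}. Our argument uses smoothing in every component. We do
not know whether the results of \cite{TZ3} on physical viscosity have an
equally short proof.

\medskip
{\bf Plan of the paper.} Section \ref{frame} writes the periodic problem as
an equation between Banach spaces. Section \ref{lin} shows that its
linearization is Fredholm. Theorem \ref{main} is proved in Section
\ref{proof}, and Theorem \ref{cyl} in Section \ref{multid}.

\section{Bifurcation framework}\label{frame}

Write $\bar u$, $A$, $A_\pm$, $L$, $\tau$ for the values at $\eps=0$. Put
$p=\bar u'(0)$. Then $p\neq0$, because $\bar u$ is a nonconstant solution of
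an autonomous ODE.

Let $Y$ be the space of continuous vector functions on $\R$ with
$\|q\|<\infty$, real or complex according to context, and let
$Y^1=\{q\in Y: q'\in Y\}$. Note that $Y\subset L^2$. Let $X$ be the space of
continuous $v:\R\times\T\to\R^n$ with $\|v\|:=\sup_t\|v(\cdot,t)\|<\infty$.
Set
\[
\hat v_k(x)=\frac1{2\pi}\int_\T v(x,t)e^{-ikt}\,dt,\qquad
Pv=\hat v_0,\qquad Q=I-P,
\]
\[
Z=\{v\in X:\ Pv\in Y^1,\ p\cdot Pv(0)=0\},\qquad
\|v\|_Z=\|v\|+\|(Pv)'\| .
\]
The condition $p\cdot Pv(0)=0$ fixes the position of the shock.

For $\omega>0$ the operator $1+\omega\partial_t-\partial_x^2$ is invertible
on tempered distributions. Its inverse $M_\omega$ is convolution over $\R^2$
with the damped heat kernel
\[
\Gamma_\omega(x,t)=(4\pi\omega t)^{-1/2}e^{-t/\omega-\omega x^2/4t}\,
\mathbf 1_{t>0}.
\]
Define
\[
B(\eps,v)=\int_0^1F_u(\eps,\bar u^\eps+sv)\,ds,
\]
so that $B(\eps,v)v=F(\eps,\bar u^\eps+v)-F(\eps,\bar u^\eps)$ and
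$B(\eps,0)=A^\eps$. With $B=B(\eps,v)$, define a linear operator on $Z$ by
\begin{equation}\label{defL}
\cL(\eps,\omega,v)w=P(w_x-Bw)+QM_\omega\big(\omega w_t-w_{xx}+(Bw)_x\big).
\end{equation}

\begin{lem}\label{smooth}
For $\eps$ near $0$, $\omega>0$ and $v\in X$, the operator
$\cL(\eps,\omega,v)$ is bounded from $Z$ to $X$. It is a $C^1$ function of
$(\eps,\omega,v)$ in operator norm.
\end{lem}

\begin{proof}
The first term of \eqref{defL} is bounded by the definition of $Z$. The
second equals
\begin{equation}\label{conv}
Q\big(w-\Gamma_\omega*w+\partial_x\Gamma_\omega*(Bw)\big).
\end{equation}
Since $1+|x|\le(1+|y|)(1+|x-y|)$, every kernel $H$ satisfies
\begin{equation}\label{young}
\|H*g\|\le|H|_*\|g\|,\qquad |H|_*:=\iint_{\R^2}(1+|x|)|H|\,dx\,dt .
\end{equation}
Differentiating the formula for $\Gamma_\omega$ gives, locally uniformly in
$\omega$,
\begin{equation}\label{heat}
|\partial_\omega^m\Gamma_\omega|+|\partial_\omega^m\partial_x\Gamma_\omega|
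\le Ct^{-1}e^{-ct-cx^2/t}\,\mathbf 1_{t>0},\qquad m=0,1,2 .
\end{equation}
The right side has finite $|\cdot|_*$ norm. So both convolution operators in
\eqref{conv} are bounded on $X$ and $C^1$ in $\omega$. Finally
$(\eps,v)\mapsto B(\eps,v)$ is $C^1$ into the bounded continuous matrix
functions, by (H0) and the uniform continuity of $D^2F$ on compact sets.
\end{proof}

\begin{lem}\label{equiv}
Let $v\in X$ and $p\cdot Pv(0)=0$. Then $\bar u^\eps(x)+v(x,\omega t)$
solves \eqref{pde} if and only if $v\in Z$ and $\cL(\eps,\omega,v)v=0$.
\end{lem}

\begin{proof}
Equation \eqref{pde} reads $E:=\omega v_t-v_{xx}+(Bv)_x=0$. Since $M_\omega$
is injective and commutes with $Q$, the equation $QE=0$ is equivalent to
$QM_\omega E=0$. The equation $PE=0$ says that $(Pv)'-P(Bv)$ is constant.
The constant must be zero, because $P(Bv)\in Y$ tends to zero at infinity
and $Pv$ is bounded. Thus $PE=0$ if and only if $P(v_x-Bv)=0$, and in that
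case $Pv\in Y^1$.
\end{proof}

\section{Linearized bounds}\label{lin}

We study $\cL_\omega:=\cL(0,\omega,0)$ with the help of a classical fact
about ODEs; see \cite{Co} and \cite[Lemma 4.2]{Pa}.

\begin{quote}
(F) Let $\mathbb A(x)$ be a continuous $m\times m$ matrix with limits
$\mathbb A_\pm$ at $\pm\infty$ that have no eigenvalue on $i\R$. Then
bounded solutions of $W'=\mathbb AW$ decay exponentially, and
$\partial_x-\mathbb A:C_b^1(\R)\to C_b(\R)$ is Fredholm of index
$\dim U(\mathbb A_-)+\dim S(\mathbb A_+)-m$.
\end{quote}

The same holds from $Y^1$ to $Y$, since conjugation by $(1+x^2)^{1/2}$ does
not change $\mathbb A_\pm$.

\subsection{Individual modes}

\begin{lem}\label{mean}
The map $q\mapsto(q'-Aq,\ p\cdot q(0))$ is an isomorphism from $Y^1$ onto
$Y\times\R$.
\end{lem}

\begin{proof}
By (F) and (H1), $\partial_x-A$ has index one. Its kernel contains
$\bar u'$, and $p\cdot\bar u'(0)\ne0$. It therefore suffices to show that
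the kernel is one-dimensional.

This is the usual transversality of the profile, and it follows from
(P)(ii). Indeed, by construction \cite{GZ}, $D_0(\lambda)$ is the Wronskian
of $2n$ solutions of $Lq=\lambda q$, analytic near $\lambda=0$, with $n$
attached to each end of the line. At $\lambda=0$, the span of each group
contains all solutions that decay exponentially at that end. Two independent
elements of the kernel would lie in both spans. The Wronskian matrix would
then have rank at most $2n-2$ at $\lambda=0$, giving
$D_0(\lambda)=O(\lambda^2)$.
\end{proof}

Let $\phi\in H^2$ be an eigenfunction of $L$ for the eigenvalue $i\tau$. On
the $k$th Fourier mode, $k\ne0$, the operator $\cL_\omega$ acts as
$T_{ik\omega}$, where
\[
T_\lambda=R_\lambda(\lambda-L)=I-R_\lambda+R_\lambda\partial_xA,\qquad
R_\lambda=(1+\lambda-\partial_x^2)^{-1}.
\]
As $R_\lambda$ is convolution with
$e^{-\sqrt{1+\lambda}|x|}/(2\sqrt{1+\lambda})$, the operator $T_\lambda$ is
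bounded on $Y$ and norm continuous in $\lambda\in i\R$.

\begin{lem}\label{mode}
For $\lambda\in i\R\setminus\{0,\pm i\tau\}$, $T_\lambda$ is invertible on
$Y$. The operator $T_{i\tau}$ is Fredholm of index zero, with kernel
$\C\phi$.
\end{lem}

\begin{proof}
Let $g\in Y$. Substitution shows that $T_\lambda(g+r)=g$ whenever
$(r,z)\in Y^1$ solves
\begin{equation}\label{sys}
r'=Ar+z+Ag,\qquad z'=\lambda r-g .
\end{equation}
The eigenvalues $\mu$ of the limiting matrices of this system are the roots
of $\mu^2-b\mu=\lambda$, where $b$ runs over the eigenvalues of $A_\pm$.
Since $b$ is real, no root lies on $i\R$ if $\Re\lambda\ge0$ and
$\lambda\ne0$. For $\lambda>0$ the two roots have opposite signs, so by
continuity there is one on each side of $i\R$ for all such $\lambda$. By
(F), the operator defined by \eqref{sys} has index zero.

If $q\in Y$ and $Lq=\lambda q$, then $q\in H^2$ by elliptic regularity.
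Conversely, $(\phi,\phi'-A\phi)$ is a bounded solution of the homogeneous
system at $\lambda=i\tau$, so $\phi\in Y$ by (F). By (P)(iii), the kernels
of $T_\lambda$ and of \eqref{sys} are therefore trivial for
$\lambda\in i\R\setminus\{0,\pm i\tau\}$, and one-dimensional for
$\lambda=i\tau$.

In the first case \eqref{sys} is always solvable, so $T_\lambda$ is
invertible. In the second it is solvable under one linear condition on $g$,
so $T_{i\tau}$ is Fredholm. Its index is zero because it is a limit of
invertible operators.
\end{proof}

\subsection{The full operator}

\begin{prop}\label{fred}
For every $\omega>0$, $\cL_\omega:Z\to X$ is Fredholm of index zero. Its
kernel is $\{2\Re(ce^{ijt}\phi):c\in\C\}$ if $\omega=\tau/j$ for an integer
$j\ge1$, and is trivial otherwise.
\end{prop}

\begin{proof}
Let $X_N=\{g\in X:\hat g_k=0\text{ for }|k|\le N\}$. Each of $Z$ and $X$ is
the direct sum of its time-independent functions, the $N$ subspaces
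$\{2\Re(e^{ikt}q):q\in Y\}$ with $1\le k\le N$, and $X_N$. The operator
$\cL_\omega$ respects this splitting, because $A$ is independent of $t$.
Lemmas \ref{mean} and \ref{mode} deal with all summands but the last. It
remains to show that $\cL_\omega$ is invertible on $X_N$ for large $N$.

Let $\kappa_N$ be the Fej\'er kernel of degree $N$ and integral one. For a
kernel $H$ with $|H|_*<\infty$, put
\[
H_N(x,t)=\int_{-\pi}^{\pi}\kappa_N(s)H(x,t-s)\,ds .
\]
Translation in $t$ is continuous and isometric for $|\cdot|_*$, so
$|H-H_N|_*\to0$. For $g\in X_N$ we have $H_N*g=0$, and \eqref{young} gives
\[
\|H*g\|\le|H-H_N|_*\,\|g\| .
\]
Apply this to $H=\Gamma_\omega$ and $H=\partial_x\Gamma_\omega$, noting that
$AX_N\subset X_N$. By \eqref{conv}, $\cL_\omega-I$ has norm less than one on
$X_N$ when $N$ is large.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Existence}

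Let $\langle\psi,q\rangle=\int\bar\psi\cdot q\,dx$. Since $i\tau$ is a simple
isolated eigenvalue, there is an adjoint eigenfunction $\psi\in H^2$ with
$\langle\psi,\phi\rangle=1$, and the first-order perturbation formula
\cite{Ka} reads
\begin{equation}\label{pert}
\lambda_+'(0)=-\langle\psi,(\dot A\phi)'\rangle,\qquad
\dot A=\partial_\eps A^\eps|_{\eps=0}.
\end{equation}
We look for $v$ in the form $aV$. For an integer $j\ge1$, put
$V^j=2\Re(e^{ijt}\phi)$ and consider the system
\begin{equation}\label{bif}
\cL(\eps,\omega,aV)V=0,\qquad\langle\psi,\hat V_j\rangle=1 .
\end{equation}
Existence uses only $j=1$. The other values are needed for uniqueness.

\begin{prop}\label{ift}
For each $j\ge1$ there is a neighborhood of $(0,\tau/j,V^j)$ in
$\R\times\R\times Z$ in which \eqref{bif} has exactly one solution
$(\eps,\omega,V)$ for every small $|a|$. This solution is $C^1$ in $a$ and
equals $(0,\tau/j,V^j)$ at $a=0$.
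\end{prop}

\begin{proof}
The system is $C^1$ by Lemma \ref{smooth}. Since
$(\tau/j)V^j_t=LV^j$,
\[
\cL(\eps,\omega,0)V^j
=M_\omega\big((\omega-\tau/j)V^j_t+((A^\eps-A)V^j)_x\big).
\]
So $(0,\tau/j,V^j)$ is a solution for $a=0$, and the derivative of the
system there with respect to $(\eps,\omega,V)$ is
\[
(\alpha,\beta,W)\mapsto
\Big(\cL_{\tau/j}W+M_{\tau/j}\big(\beta V^j_t+\alpha(\dot AV^j)_x\big),\
\langle\psi,\hat W_j\rangle\Big).
\]
This map from $\R^2\times Z$ to $X\times\C$ is Fredholm of index zero, by
Proposition \ref{fred}. Suppose that $(\alpha,\beta,W)$ is in its kernel.
Taking the $j$th Fourier coefficient of the first component gives
\[
(i\tau-L)\hat W_j+ij\beta\phi+\alpha(\dot A\phi)'=0 .
\]
Pairing with $\psi$ and using \eqref{pert}, we find
$ij\beta=\alpha\lambda_+'(0)$. Since $\Re\lambda_+'(0)\neq0$, this forces
$\alpha=\beta=0$. Then $W=2\Re(ce^{ijt}\phi)$ by Proposition \ref{fred}, and
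$c=\langle\psi,\hat W_j\rangle=0$. The derivative is thus invertible, and
the implicit function theorem applies.
\end{proof}

Let $(\eps(a),\omega(a),V(a))$ be the solution for $j=1$, and set
\[
u^a(x,t)=\bar u^{\eps(a)}(x)+aV(a)(x,\omega(a)t),\qquad
T^*(a)=2\pi/\omega(a).
\]
By Lemma \ref{equiv}, $u^a$ is a $T^*(a)$-periodic solution of \eqref{pde}.
The functions $\phi$ and $\bar\phi$ belong to different eigenvalues, so they
are independent and $\min_t\|V^1(\cdot,t)\|>0$. As $V(a)\to V^1$ in $X$,
this gives \eqref{size}.

The map $a\mapsto aV(a)$ is $C^1$ into $X$. Parabolic regularity gives
uniform H\"older bounds on $u^a_x$ and $u^a_t$, so these derivatives also
depend continuously on $a$. Hence $u^a(x,t)$ is $C^1$ in $(a,x,t)$. This
proves (a).

\subsection{Uniqueness}

Let $u$ be as in (b), with $\delta$ small. The difference
$w=u-\bar u^\eps$ satisfies
\[
w(t)=e^{t\partial_x^2}w(0)
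-\int_0^t\partial_xe^{(t-s)\partial_x^2}\big(B(\eps,w)w\big)(s)\,ds .
\]
The operators $e^{t\partial_x^2}$ and $t^{1/2}\partial_xe^{t\partial_x^2}$
are bounded on $Y$ and on $C_b$, uniformly for $0<t\le T_1$. So Picard
iteration in $Y$ and uniqueness in $C_b$ give
\begin{equation}\label{short}
\|u(\cdot,t)-\bar u^\eps\|\le C\delta,\qquad0\le t\le T_1 .
\end{equation}

\subsubsection{Reduction to zero speed}

The function $\mathbf u$ solves
$\mathbf u_t=(\mathbf u_x+\sigma\mathbf u-F(\eps,\mathbf u))_x$. Hence the
time average of $\mathbf u_x+\sigma\mathbf u-F(\eps,\mathbf u)$ is constant
in $x$. By \eqref{short}, $\mathbf u\to u_\pm^\eps$ as $x\to\pm\infty$,
uniformly in $t$. The average of $\mathbf u_x$ therefore has limits at
$\pm\infty$, and these vanish because $\mathbf u$ is bounded. Thus
\[
\sigma(u_+^\eps-u_-^\eps)=F(\eps,u^\eps_+)-F(\eps,u^\eps_-)=0,
\]
and $\sigma=0$.

\subsubsection{Fixing the position}

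Put $\omega=2\pi/T$ and $v(x,t)=u(x+h,t/\omega)-\bar u^\eps(x)$. By
\eqref{short},
\[
p\cdot Pv(0)=p\cdot\big(\bar u^\eps(h)-\bar u^\eps(0)\big)+O(\delta).
\]
The left side is continuous in $h$, and
$p\cdot(\bar u^\eps)'(x)\ge|p|^2/2$ for small $x$ and $\eps$. So
$p\cdot Pv(0)=0$ for some $h=O(\delta)$, which we now fix.

The function $q=(\bar u^\eps)'$ lies in $Y^1$ by (F) and solves
$q'-Aq=(A^\eps-A)q$. By Lemma \ref{mean}, $\|q\|\le C$ uniformly for small
$\eps$. Together with \eqref{short} this gives $\|v\|=O(\delta)$. By Lemma
\ref{equiv}, $v\in Z$ and $\cL(\eps,\omega,v)v=0$.

\subsubsection{Conclusion}

Suppose that (b) fails for every $\delta$. Then there are $\eps_\nu\to0$,
$\omega_\nu\to\omega\in[2\pi/T_1,2\pi/T_0]$ and nonzero $v_\nu\in Z$ with
\[
\|v_\nu\|\to0,\qquad\cL(\eps_\nu,\omega_\nu,v_\nu)v_\nu=0,
\]
such that no translate of the corresponding solutions lies on the branch
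found in (a).

By Lemma \ref{smooth}, $\|\cL_\omega v_\nu\|=o(\|v_\nu\|_Z)$. Since
$\cL_\omega$ is Fredholm, the distance from $v_\nu$ to its kernel is
$o(\|v_\nu\|_Z)$. The kernel is therefore nontrivial. By Proposition
\ref{fred}, $\omega=\tau/j$ for some $j$, and
\[
v_\nu=2\Re(c_\nu e^{ijt}\phi)+o(|c_\nu|)\quad\text{in }Z,\qquad
0\ne c_\nu\to0 .
\]
This implies $\langle\psi,(\hat v_\nu)_j\rangle=c_\nu(1+o(1))$, so we may
take $c_\nu=\langle\psi,(\hat v_\nu)_j\rangle$. After a translation in time,
$c_\nu=a_\nu>0$. Then $(\eps_\nu,\omega_\nu,v_\nu/a_\nu)$ solves \eqref{bif}
with $a=a_\nu$, and it tends to $(0,\tau/j,V^j)$.

The triple
\[
\big(\eps(a_\nu),\ \omega(a_\nu)/j,\ V(a_\nu)(x,jt)\big)
\]
has the same limit. It solves the same system by Lemma \ref{equiv}, because
it represents $u^{a_\nu}$ over $j$ periods. By Proposition \ref{ift} the two
triples coincide for large $\nu$. This contradiction proves (b), and
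completes the proof of Theorem \ref{main}. \qed

\begin{rem}\label{exp}
The existence proof also works with the weight $e^{\eta|x|}$, for small
$\eta>0$ and $\omega$ near $\tau$. Indeed, the right side of \eqref{heat} is
integrable against this weight. Conjugation by $\cosh\eta x$ shifts the
limiting matrices in (F) by $\pm\eta$. This changes no index, because the
roots of $\mu^2-b\mu=\lambda$ stay uniformly away from $i\R$ for
$\lambda\in i\R$, $|\lambda|\ge\tau/2$. By local uniqueness the resulting
branch is the same one. Hence
$|u^a-\bar u^{\eps(a)}|\le Cae^{-\eta|x|}$, as in \cite{SS,TZ3}.
\end{rem}

\section{The multi-d case: Proof of Theorem \ref{cyl}}\label{multid}

We treat $\tilde x$ in the same way as $t$. Let $X$ consist of functions of
$(x_1,\tilde x,t)$, with weight $1+|x_1|$, and let $P$ be the average over
$(\tilde x,t)$. Define $B^l$ from $F^l$ as before, put $A^l=B^l(0,0)$ and
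$M_\omega=(1+\omega\partial_t-\Delta)^{-1}$, and replace \eqref{defL} by
\[
\cL(\eps,\omega,v)w=P(w_{x_1}-B^1w)
+QM_\omega\Big(\omega w_t-\Delta w+\sum_l(B^lw)_{x_l}\Big).
\]
The damped heat kernel on $\R^d$ satisfies \eqref{heat} with
$t^{-(d+1)/2}$ in place of $t^{-1}$, and $P$ annihilates transverse
derivatives. So Lemmas \ref{smooth}, \ref{equiv} and \ref{mean} hold with
the same proofs.

Consider a mode $e^{i\tilde\xi\cdot\tilde x+ikt}$ with
$(\tilde\xi,k)\ne0$. Put $\lambda=ik\omega$ and
$K=i\sum_{l\ge2}\xi_lA^l$. System \eqref{sys} becomes
\[
r'=A^1r+z+A^1g,\qquad z'=(\lambda+|\tilde\xi|^2+K)r+(K-I)g .
\]
A limiting matrix has an eigenvalue $i\xi_1\in i\R$ only if
\[
\det\Big(\lambda+|\xi|^2+i\sum_l\xi_lA^l_\pm\Big)=0,\qquad
\xi=(\xi_1,\tilde\xi).
\]
Since $\sum_l\xi_lA^l_\pm$ has real spectrum, for $\Re\lambda\ge0$ this
forces $\xi=0$ and $\lambda=0$. For large $\lambda>0$ there are $n$
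eigenvalues asymptotic to each of $\pm\sqrt\lambda$. So the index is again
zero. The proof of Lemma \ref{mode} now shows that $\cL_\omega$ is Fredholm
of index zero on this mode. Its kernel there consists of the eigenfunctions
with eigenvalue $ik\omega$ and wave number $\tilde\xi$. By hypothesis there
are none unless $k\omega=\pm\tau$.

In the proof of Proposition \ref{fred}, let $X_N$ consist of the functions
whose coefficients vanish when $|k|,|\xi_2|,\dots,|\xi_d|\le N$, and use the
product of $d$ Fej\'er kernels in $(\tilde x,t)$. The proposition then holds
as stated, with $\phi$ the eigenfunction on the cylinder.

Section \ref{proof} now applies with three changes of notation. The pairing
is that of $L^2(\R\times\T^{d-1})$, with $\hat V_j$ still the Fourier
coefficient in $t$ alone. Each flux derivative, such as $(\dot A\phi)'$,
becomes a divergence, and $\partial_x^2$ becomes $\Delta$. The averages in
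the uniqueness argument are taken over $(\tilde x,t)$. \qed

\begin{thebibliography}{MSU}

\bibitem[BSZ]{BSZ} M. Beck, B. Sandstede and K. Zumbrun,
\emph{Nonlinear stability of time-periodic viscous shocks},
Arch. Ration. Mech. Anal. 196 (2010), 1011--1076.

\bibitem[Co]{Co} W. A. Coppel,
\emph{Dichotomies in Stability Theory},
Lecture Notes in Math. 629, Springer, 1978.

\bibitem[CR]{CR} M. G. Crandall and P. H. Rabinowitz,
\emph{The Hopf bifurcation theorem in infinite dimensions},
Arch. Rational Mech. Anal. 67 (1977), 53--72.

\bibitem[Ga]{Ga} G. P. Galdi,
\emph{A time-periodic bifurcation theorem and its application to
Navier--Stokes flow past an obstacle}, arXiv:1507.07903.

\bibitem[GZ]{GZ} R. A. Gardner and K. Zumbrun,
\emph{The gap lemma and geometric criteria for instability of viscous shock
profiles}, Comm. Pure Appl. Math. 51 (1998), 797--855.

\bibitem[GS]{GS} R. Goh and A. Scheel,
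\emph{Hopf bifurcation from fronts in the Cahn--Hilliard equation},
arXiv:1407.2638.

\bibitem[Ka]{Ka} T. Kato,
\emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem[MSU]{MSU} A. Melcher, G. Schneider and H. Uecker,
\emph{A Hopf-bifurcation theorem for the vorticity formulation of the
Navier--Stokes equations in $\R^3$},
Comm. Partial Differential Equations 33 (2008), 772--783.

\bibitem[Mo]{Mo} R. A. Monteiro,
\emph{Transverse steady bifurcation of viscous shock solutions of a
hyperbolic-parabolic model in a strip}, arXiv:1312.5762.

\bibitem[Pa]{Pa} K. J. Palmer,
\emph{Exponential dichotomies and transversal homoclinic points},
J. Differential Equations 55 (1984), 225--256.

\bibitem[PYZ]{PYZ} A. Pogan, J. Yao and K. Zumbrun,
\emph{$O(2)$ Hopf bifurcation of viscous shock waves in a channel},
arXiv:1401.2197.

\bibitem[SS]{SS} B. Sandstede and A. Scheel,
\emph{Hopf bifurcation from viscous shock waves},
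SIAM J. Math. Anal. 39 (2008), 2033--2052.

\bibitem[TZ1]{TZ1} B. Texier and K. Zumbrun,
\emph{Relative Poincar\'e--Hopf bifurcation and galloping instability of
traveling waves}, Methods Appl. Anal. 12 (2005), 349--380.

\bibitem[TZ2]{TZ2} B. Texier and K. Zumbrun,
\emph{Galloping instability of viscous shock waves},
Physica D 237 (2008), 1553--1601; arXiv:math/0609331.

\bibitem[TZ3]{TZ3} B. Texier and K. Zumbrun,
\emph{Hopf bifurcation of viscous shock waves in compressible gas- and
magnetohydrodynamics}, Arch. Ration. Mech. Anal. 190 (2008), 107--140;
arXiv:math/0612044.

\end{thebibliography}

\end{document}
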